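\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}{\noindent{\it Proof:\/}}{$\Box$\vskip 0.08in}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sk}{\mathcal S}
\newcommand{\Sb}{\bar{\mathcal S}}
\newcommand{\Cs}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\Mm}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\begin{center}{\large\bf The $q$-homotopy skein module of a 3-manifold:\\ homologous components, torsion and tori.}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute the $q$-homotopy skein module of $F\times I$ for every oriented surface $F$. It is the sum of a free module over $R=\Z[q^{\pm1},z]$, indexed by multisets of homology classes, and a free module over $R/(z(q-q^{-1}))$. This settles two questions of Przytycki. The same description of the relations computes the module over $R$ for all hyperbolic and spherical manifolds, and we determine exactly which compact manifolds it covers.

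For an arbitrary oriented 3-manifold we compute the module after inverting $q-q^{-1}$. For a compact one we also give a closed presentation over $R$ in terms of a Heegaard diagram.
\end{abstract}

\section{Introduction}

Milnor's link homotopy allows a component of a link to pass through itself. The Alexander--Conway relation records what happens when it passes through another component. Hoste and Przytycki \cite{H-P} combined the two in the homotopy skein module $\Cs(M)$. For a thickened surface this module is free, and it quantizes Goldman's Lie algebra of curves \cite{Gol,H-P,Tu}.

Przytycki's lecture \cite{Pr} studies the $q$-analogue of $\Cs(M)$, a module over $R=\Z[q^{\pm1},z]$ which we denote by $\Sk(M)$. Its main result (Theorem 6.1 there) is that layered links generate $\Sk(F\times I)$, and that they form a basis if $q=1$ or $\pi_1(F)$ is abelian. For all other surfaces torsion is found, and two questions are left open. What are the relations among layered links (Remark 6.2 there)? Do homologous knots become equal over $\Q(q)[z]$ (Problem 7.3 there)? The calculation of $\Sk(M)$ for each $M$ is Problem 4.13 of Ohtsuki's list \cite{Oh}.

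The strongest earlier results known to us are Kaiser's \cite{Kai-1}, for compact $M$. He showed that $\Sk(M)$ is free exactly when $\pi_1(M)$ is abelian and $2b_1(M)=b_1(\partial M)$, and he computed the specialization $z=0$. He proved that $\Cs(M)$ is free for atoroidal $M$ with $\pi_2(M)=0$. He also gave a general presentation of $\Sk(M)$, whose relations are found by recursively expanding band sums and intersections with singular tori. As far as we know, the structure of $\Sk(M)$ has not been determined for any $M$ with nonabelian fundamental group.

Our starting point is that, after multiplication by $z(q-q^{-1})$, a component of a link matters only through its homology class in the complement of the other components. This leads to the following results.
\begin{enumerate}
\item[(1)] We find all relations in $\Sk(F\times I)$ and decompose it into cyclic modules (Corollary \ref{surf}). We also present it as an algebra (Theorem \ref{alg}). Problem 7.3 of \cite{Pr} has a negative answer, which becomes positive when $z$ is inverted.
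\item[(2)] We compute $\Sk(M)$ over $R$ whenever singular tori in $M$ can be moved off links (Theorem \ref{main}, Corollary \ref{hyp}). This includes hyperbolic manifolds with any Betti number.
\item[(3)] For compact $M$ the hypothesis in (2) is necessary for our description of the relations, and even for $\Cs(M)$ to be torsion free (Theorem \ref{sharp}). For closed $M$, the module $\Cs(M)$ is free if and only if $M$ is spherical or hyperbolic.
\item[(4)] For every $M$ we compute $\Sk(M)$ with $q-q^{-1}$ inverted (Theorem \ref{generic}). For every compact $M$ we give a non-recursive presentation over $R$ (Theorem \ref{heeg}).
\end{enumerate}
Thus Problem 4.13 is solved over every coefficient ring in which $q-q^{-1}$ is invertible. At $q^2=1$, for manifolds with essential spheres or tori, we obtain a presentation but not a decomposition.

\section{Definitions}

Manifolds are connected and oriented, and are compact only when we say so. Links are oriented and unordered, lie in the interior, and may be empty. We write $R\mathcal A$ for the free $R$-module on a set $\mathcal A$, and put
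$$u=q^2,\quad w=qz,\quad \eps=u-1,\quad \theta=w\eps,\quad [n]=\frac{u^n-1}{u-1}.$$
Up to units, $\eps$ is $q-q^{-1}$ and $\theta$ is $z(q-q^{-1})$.

\begin{definition}
Let $\mathcal L$ be the set of link homotopy classes of links in $M$. The $q$-homotopy skein module $\Sk(M)$ is the quotient of $R\mathcal L$ by the relations $q^{-1}L_+-qL_-=zL_0$, that is
\begin{equation}\label{skein}
L_+=uL_-+wL_0,
\end{equation}
taken at mixed crossings (crossings of two different components). Setting $q=1$ gives the $\Z[z]$-module $\Cs(M)$.
\end{definition}

Let $\hat\pi$ be the set of conjugacy classes in $\pi_1(M)$. Let $\B$ and $\Mm$ be the sets of finite multisets in $\hat\pi$ and in $H_1(M)$, and let $b\mapsto\bar b$ be the natural surjection $\B\to\Mm$. Fix $\B_0\subset\B$ which maps bijectively onto $\Mm$.

For each $b\in\B$ choose a {\it standard link} $L_b$ whose components have the classes $b$; in $F\times I$ one may take layered links. Define
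$$\alpha:R\B\to\Sk(M),\qquad \alpha(b)=L_b .$$
By (\ref{skein}), a link with classes $b$ equals $u^rL_b$ plus a combination of links with fewer components. Hence $\alpha$ is onto, and another choice of standard links changes $\alpha$ by a triangular automorphism of $R\B$.

\begin{definition}
An $h$-move replaces a link $L^\circ\cup K$ by $L^\circ\cup K'$, where the knots $K$ and $K'$ are homologous in $M-L^\circ$. Let $V\subset\Sk(M)$ be spanned by the differences of links related by an $h$-move. The homology skein module is $\Sb(M)=\Sk(M)/V$. We put $N=\alpha^{-1}(V)$, so that $\Sb(M)=R\B/N$.
\end{definition}
For $F\times I$ this quotient is considered in \cite[Theorem 8.11]{Pr}. The exact sequence of the pair $(M,M-L^\circ)$ gives a criterion:
\begin{itemize}
\item[$(*)$] $K$ and $K'$ are homologous in $M-L^\circ$ if and only if $K-K'$ bounds a 2-chain in $M$ whose intersection number with each component of $L^\circ$ is zero.
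\end{itemize}
By the {\it intersection pairing} we mean $H_2(M)\times H_1(M)\to\Z$. It vanishes for $F\times I$ and for submanifolds of rational homology spheres.

\begin{definition}
$M$ satisfies condition {\rm (T)} if, for every link $L$, every map $S^1\times S^1\to M$ is homotopic to a map which misses $L$.
\end{definition}
Clearly $F\times I$ satisfies (T). So does any $M$ with $\pi_2(M)=0$ in which every $\pi_1$-injective torus map can be homotoped into the boundary or into a cusp. Indeed, $\pi_1(M)$ is then either torsion free, or finite with cyclic abelian subgroups. A torus map which is not $\pi_1$-injective therefore has cyclic image, and factors up to homotopy through a circle. In particular spherical and complete hyperbolic manifolds satisfy (T).

\section{Homologous components}

The calculation at two crossings below is that of \cite[Lemma 7.2]{Pr} and of the $\Delta$-construction of \cite{Kai-1}. What we add is that it accounts for all $h$-moves.

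\begin{theorem}\label{key}
For every $M$ one has $\theta V=0$. Equivalently, $\theta N\subset\ker\alpha$.
\end{theorem}
\begin{proof}
Fix $L^\circ$ and put $G=\pi_1(M-L^\circ)$. For $x\in G$ let $f(x)=\theta\,(L^\circ\cup K)$, where $K$ is a knot in the class $x$. This is well defined by link homotopy.

Given $x,y,g\in G$, take the loops $K_1=1\cdot x$ and $K_2=g^{-1}\cdot(gy)$, each of which passes twice through the base point. Perturb them so that they meet in exactly two points $p$ and $s$, corresponding to the two passages. Smoothing at $p$ gives a link $L^p$ whose new component has class $xy$. Smoothing at $s$ gives $L^s$, with class $xgyg^{-1}$. Once one point is smoothed the other is a self-crossing, so its resolution does not matter. Applying (\ref{skein}) in the two possible orders gives
$$L_{++}=u^2L_{--}+uwL^s+wL^p=u^2L_{--}+uwL^p+wL^s .$$
Thus $\theta L^p=\theta L^s$, that is, $f(xy)=f(xgyg^{-1})$. Taking $x=vy^{-1}$ we get $f(v)=f(v\,y^{-1}gyg^{-1})$ for all $v,y,g$. So $f$ factors through the abelianization of $G$.
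\end{proof}

We also need linking numbers. Let $m=\{h_1,\dots,h_n\}\in\Mm$ and $h=\sum h_i$. Define $d(m)\geq0$ as the generator of the subgroup of $\Z$ generated by
$$\Sigma\cdot(h-h_i),\qquad \Sigma\in H_2(M),\quad 1\le i\le n .$$
For $b=\{a_1,\dots,a_n\}\in\B$ with $\bar b=m$, define $d(b)$ in the same way, but for the index $i$ allow only the classes $\Sigma$ of torus maps whose restriction to $S^1\times\{1\}$ lies in $a_i$. Then $d(m)$ divides $d(b)$.

\begin{lemma}\label{link}
Divide $\Z[q^{\pm1}]\mathcal L$ by the relations $L_+=uL_-$ at mixed crossings.
\begin{enumerate}
\item[(a)] If $h$-moves are imposed as well, the result is $\bigoplus_{m\in\Mm}\Z[q^{\pm1}]/(u^{d(m)}-1)$.
\item[(b)] {\rm(\cite[Theorem 1.2]{Kai-1})} Otherwise it is $\bigoplus_{b\in\B}\Z[q^{\pm1}]/(u^{d(b)}-1)$.
\end{enumerate}
Each summand is generated by any link with the corresponding classes.
\end{lemma}
\begin{proof}
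(a) Suppose that $K-K'=\partial c$. In $M-L^\circ$ the knot $K$ is homologous to $K'$ with $c\cdot K_j$ meridians of each component $K_j$ of $L^\circ$ added. Hence $L^\circ\cup K=u^{c\cdot L^\circ}(L^\circ\cup K')$. It follows that the links with classes $m$ span a cyclic module, and closed chains $c$ show that $u^{d(m)}-1$ kills it.

It remains to construct an invariant $\ell(L)\in\Z/d(m)$ which is unchanged by $h$-moves and satisfies $\ell(L_+)=\ell(L_-)+1$. Fix a link $L'=\bigcup K_i'$ with classes $m$ in which homologous components are parallel. Number the components of $L$ so that $K_i-K_i'=\partial c_i$. In general position put
$$\ell_{ij}=c_i\cdot K_j+c_j\cdot K_i',\qquad \ell(L)=\sum_{i<j}\ell_{ij}.$$
We have $\ell_{ij}=\ell_{ji}$, because $c_i\cdot\partial c_j=c_j\cdot\partial c_i$.

Adding a chain $e$ to $c_i$, and $\partial e$ to $K_i$, changes $\ell$ by $\sum_{j\ne i}e\cdot K_j$. Therefore $\ell$ modulo $d(m)$ is independent of the $c_i$, is unchanged by $h$-moves on $L$, and changes as required at a mixed crossing. By the symmetry of $\ell_{ij}$ it is also unchanged by $h$-moves on $L'$. Parallel components of $L'$ can be permuted by such moves, so the numbering does not matter.

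(b) Repeat the argument with homotopies in place of 2-chains.
\end{proof}

\section{The case of invertible $q-q^{-1}$}

Put $\Lambda=R[\eps^{-1}]$.

\begin{theorem}\label{generic}
For every $M$ one has $\Sk(M)\otimes\Lambda\cong\bigoplus_{m\in\Mm}\Sk_m$. Here $\Sk_m$ is the $\Lambda$-module with generators $y_b$, for $\bar b=m$, and relations
$$(u^{d(b)}-1)\,y_b=0,\qquad z\,(y_b-y_{b'})=0,\qquad z\,(u^{d(m)}-1)\,y_b=0 .$$
Furthermore $\Sb(M)\otimes\Lambda\cong\bigoplus_{m\in\Mm}\Lambda/(u^{d(m)}-1)$.
\end{theorem}

The isomorphism is a state sum of Potts type, like the dichromatic formula for $S^3$ in \cite[Section 3]{Pr}. Sums over partitions of the components were used to solve a skein relation at mixed crossings by Lickorish, in his appendix to \cite{CJKL}.\vskip 0.08in

\begin{proof}
Let $E$ be the quotient of $\Lambda\mathcal L$ by the elements $z(L-L')$, where $L$ and $L'$ differ by an $h$-move. It is graded by the number of components. By Theorem \ref{key}, $\Sk(M)\otimes\Lambda=E/J$, where $J$ is spanned by the elements $L_+-uL_--wL_0$. Let $J'\subset E$ be spanned by the elements $L_+-uL_-$ at mixed crossings.

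Let $L$ have $n$ components, and let $P$ be a partition of the set of components into $|P|$ blocks. Form $L/P$ by joining the components of each block into one knot, using disjoint bands compatible with the orientations. Two choices of bands can be exchanged one block at a time, so they give links related by $h$-moves. By $(*)$, an $h$-move on $L$ also changes $L/P$ by $h$-moves. Put
\begin{equation}\label{Phi}
\Phi(L)=\sum_P\Big(-\frac w\eps\Big)^{n-|P|}L/P .
\end{equation}
Every term other than $L$ has a coefficient divisible by $z$ and has fewer components. So $\Phi$ is a well defined automorphism of $E$.

Consider a crossing of the components $K_i$ and $K_j$. The partitions $P$ which put them in one block correspond to the partitions $P'$ of the components of $L_0$. For such $P$ the links $L_+/P$, $L_-/P$ and $L_0/P'$ are related by $h$-moves. Their contribution to $\Phi(L_+-uL_-)$ is
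$$(1-u)\sum_{P'}\Big(-\frac w\eps\Big)^{n-|P'|}L_0/P'=w\,\Phi(L_0).$$
Therefore
$$\Phi(L_+-uL_--wL_0)=\sum_{P\text{ separating }K_i,K_j}\Big(-\frac w\eps\Big)^{n-|P|}(L_+/P-uL_-/P).$$
The right side is $L_+-uL_-$ plus a combination of generators of $J'$ with fewer components. By induction on $n$ we get $\Phi(J)=J'$, so $\Sk(M)\otimes\Lambda\cong E/J'$.

Now $E/J'$ is obtained from the module of Lemma \ref{link}(b), tensored with $\Lambda$, by killing $z$ times the kernel of its projection to the module of Lemma \ref{link}(a). Normalize the generators $y_b$ by powers of $u$ so that all those over $m$ have the same image. The kernel is then spanned by the elements $y_b-y_{b'}$ and $(u^{d(m)}-1)y_b$. This proves the first claim. For the second, use the same $\Phi$ with all $h$-moves imposed in $E$.
\end{proof}

\begin{corollary}\label{field}
\begin{enumerate}
\item[(a)] $\Sk(M)[\theta^{-1}]\cong\bigoplus_{m\in\Mm}R[\theta^{-1}]/(q^{2d(m)}-1)$. Over a field in which $z\neq0$ and $q^2\ne1$, the skein module has a basis indexed by the $m$ with $q^{2d(m)}=1$.
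\item[(b)] Over $\Q(q)[z]$ the skein module is a direct sum of cyclic modules. There is one free summand for each $m$ with $d(m)=0$. There is one summand $\Q(q)[z]/(z)$ for each $b$ with $d(b)=0$, except for those $b\in\B_0$ with $d(\bar b)=0$.
\end{enumerate}
\end{corollary}

\section{The homology skein module}

\begin{theorem}\label{free}
Any family of links containing one link with classes $m$ for each $m\in\Mm$ generates $\Sb(M)$. If the intersection pairing vanishes, the family is a basis.
\end{theorem}
\begin{proof}
As in Lemma \ref{link}, two links with the same homology classes are related by $h$-moves and crossing changes. Generation follows by induction on the number of components. If the pairing vanishes, all $d(m)$ are zero. The map $\Phi$ then takes the family to a triangular basis of $\bigoplus_m\Lambda$, so the family is independent.
\end{proof}

When the pairing does not vanish, the relations still have a closed form. A compact $M$ is obtained from a handlebody $X$ by attaching 2-handles along curves $c_1,\dots,c_r\subset\partial X$, and then 3-handles. Embed $X$ in $S^3$, preserving orientation. Let $r_k\in H_1(X)$ be the class of $c_k$, and put $f_k(v)=\mathrm{lk}(c_k,v)$ for $v\in H_1(X)$.

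\begin{theorem}\label{star}
$\Sb(M)\cong\mathcal P/\mathcal I$, where $\mathcal P=R[x_v:v\in H_1(X)]$ is a polynomial ring, and $\mathcal I$ is the $R$-span of the elements
\begin{equation}\label{slide}
x_v\prod_{j=1}^nx_{v_j}-\sum_{A\subset\{1,\dots,n\}}x_{v+r_k+\sum_{j\in A}v_j}\prod_{j\in A}w[f_k(v_j)]\prod_{j\notin A}u^{f_k(v_j)}x_{v_j}
\end{equation}
for $n\ge0$, $1\le k\le r$ and $v,v_j\in H_1(X)$.
\end{theorem}
\begin{proof}
By $(*)$, a link in $X$ is determined up to $h$-moves by the classes of its components and their linking numbers in $S^3$. Let $\prod x_{v_j}$ stand for a link with classes $v_j$ and all linking numbers zero. By Theorem \ref{free}, $\Sb(X)=\mathcal P$.

Links in $M$ can be pushed into $X$, uniquely up to isotopy and slides over the $c_k$. Also $H_1(M-L^\circ)$ is $H_1(X-L^\circ)$ modulo the $c_k$. So $\Sb(M)$ is $\Sb(X)$ modulo the differences
$$D(L)=L^\circ\cup K-L^\circ\cup(K\#c_k),$$
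where $L=L^\circ\cup K$ has a marked component $K$. The function $D$ satisfies (\ref{skein}), with the mark inherited by $L_0$. By induction on the number of components, it is enough to take $L$ with all linking numbers zero.

Let $K$ have class $v$, and let the other components have classes $v_j$. Then $K\#c_k$ has class $v+r_k$ and links the $j$-th of them $f_k(v_j)$ times. By (\ref{skein}), a link in which two components have linking number $l$ equals $u^l$ times the link with this number made zero, plus $w[l]$ times the link with the two components merged. Doing this for $j=1,\dots,n$ gives (\ref{slide}).
\end{proof}

\begin{theorem}\label{split}
If the intersection pairing of $M$ vanishes, then $V$ is the torsion submodule of $\Sk(M)$ and $\Sk(M)\cong R\Mm\oplus V$. Moreover the map
$$\Sk(M)\to\Sb(M)\ \oplus\ \Sk(M)/w\ \oplus\ \Sk(M)/\eps$$
is injective. If the pairing does not vanish, $\Sk(M)$ has torsion which is not killed by any power of $\theta$.
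\end{theorem}
\begin{proof}
The first claim follows from Theorems \ref{key} and \ref{free}. By Lemma \ref{link}(b), $\Sk(M)/w$ is free on $\B$. Since $R\B/N$ is torsion free, $N\cap wR\B=wN$, and so $\ker\alpha\subset wN$.

Suppose that $x\in R\B$ vanishes in all three quotients. Then $x\in wN$, and $x=x_0+\eps y$ with $x_0\in\ker\alpha$. Thus $\eps y\in wN$, which forces $y\in N\cap wR\B=wN$. Hence $\eps y\in\theta N$ and $\alpha(x)=0$.

Finally, if $\Sigma\cdot h\ne0$, then $d(\{2h,2h\})\geq2$, and Corollary \ref{field}(a) gives the last claim.
\end{proof}

\section{The case of $M=F\times I$ and of hyperbolic manifolds}

\begin{theorem}\label{main}
If $M$ satisfies {\rm(T)}, then $\ker\alpha=\theta N$. Consequently
$$\Sk(M)\cong R\B_0/\theta N_0\ \oplus\ (R/\theta)(\B-\B_0),\qquad N_0=N\cap R\B_0 .$$
If the intersection pairing vanishes, then $N_0=0$.
\end{theorem}
\begin{proof}
We integrate along paths in a mapping space, by the method of Lin \cite{Lin} and Kaiser \cite{Kai-1}. For compact $M$ the inclusion $\ker\alpha\subset\theta N$ can also be extracted from \cite[Theorem 1.3]{Kai-1}.

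The statement does not depend on the standard links, so we take homotopic components of each $L_b$ to be parallel. Put $Q=R\B/\theta N$. By Theorem \ref{key}, $\alpha$ induces a surjection $Q\to\Sk(M)$. We construct its inverse $W$ by induction on the number $n$ of components, starting from the empty link.

Assume that $W$ is defined on link homotopy classes with fewer than $n$ components, satisfies (\ref{skein}), and has $W(L_b)=b$. Then $W(L)$ maps to the class of $L$ in $\Sb(M)$. Since $\theta$ kills the kernel of $Q\to\Sb(M)$, we get
\begin{equation}\label{MIH}
\theta W(L)=\theta W(L')\quad\text{if $L$ and $L'$ differ by an $h$-move.}
\end{equation}

Let $\mathcal X$ be the space of smooth maps of $n$ ordered circles to $M$. A generic path $\lambda$ in $\mathcal X$ between two links has finitely many mixed crossing changes. To a passage from $L_-$ to $L_+$ assign the affine bijection $y\mapsto uy+wW(L_0)$ of $Q$, and to the opposite passage assign its inverse. Let $\tau_\lambda$ be the composition of these bijections along $\lambda$.

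(a) {\it $\tau_\lambda$ depends only on the homotopy class of $\lambda$ relative to its ends.}
In a generic two-parameter family, the parameters at which different components meet form immersed curves with transverse double points \cite{Lin}, \cite[Section 3]{Kai-1}. At an ordinary point of such a curve the map has one mixed intersection, with independent tangent vectors. At a double point it has two, $p$ and $s$. Between double points the link homotopy class of the smoothing is constant, so a tangency of $\lambda$ with a curve has no effect. The two ways from $L_{--}$ to $L_{++}$ around a double point agree provided that
$$w\big(W(L_{+0})-uW(L_{-0})\big)=w\big(W(L_{0+})-uW(L_{0-})\big).$$
If $p$ and $s$ involve different pairs of components, each stays mixed when the other is smoothed, and both sides equal $w^2W(L_{00})$. If they involve the same pair, the two sides are $-\theta W(L^s)$ and $-\theta W(L^p)$. These are equal by (\ref{MIH}).

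(b) {\it $\tau_\lambda$ is the identity if $\lambda$ is a loop.}
The space $\mathcal X$ is a product, so its fundamental groups are generated by loops which move a single component. Such a loop is a torus map. By (T) it is freely homotopic to a loop whose torus misses the other components. By (a), $\tau_\lambda$ is conjugate to the identity.

(c) {\it Definition of $W$.}
For a link $L$ with classes $b$, put $W(L)=\tau_\lambda(b)$, where $\lambda$ runs from $L_b$ to $L$. By (a) and (b) the path does not matter. Neither do parametrizations or orderings, because homotopic components of $L_b$ can be permuted by an isotopy. By construction $W$ is a link homotopy invariant, satisfies (\ref{skein}), and has $W(L_b)=b$. This completes the induction, so $\ker\alpha=\theta N$.

By Theorem \ref{free}, for each $b\notin\B_0$ there is $k_b\in N$ with $k_b-b\in R\B_0$. The $k_b$ together with $\B_0$ form a basis of $R\B$, and $N$ is the direct sum of $N_0$ and the span of the $k_b$. This gives the decomposition. The last claim is Theorem \ref{free}.
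\end{proof}

\begin{corollary}\label{surf}
Let $M=F\times I$ for any oriented surface $F$, or let $M$ be a spherical or hyperbolic rational homology sphere. Then
$$\Sk(M)\cong R\Mm\ \oplus\ \Big(R/\big(z(q-q^{-1})\big)\Big)(\B-\B_0).$$
The annihilator of the difference of two knots which are homologous but not homotopic is exactly $(z(q-q^{-1}))$. Over $\Q(q)[z]$ such knots remain different, and they become equal when $z$ is inverted.
\end{corollary}
\begin{proof}
The difference of the two knots is represented by $b-b'\in N$, where $b\neq b'$. A multiple $r(b-b')$ lies in $\theta N$ if and only if $\theta$ divides $r$. The rest follows by localizing.
\end{proof}

If $\pi_1(F)$ is abelian, then $\B=\B_0$; and if $q=1$, then $\theta=0$. These are the two free cases of \cite[Theorem 6.1]{Pr}. The next statement covers closed hyperbolic manifolds with $b_1>0$ as well.

\begin{corollary}\label{hyp}
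Let $M$ be compact, satisfy {\rm(T)}, and have nonabelian fundamental group. With $\mathcal P$ and $\mathcal I$ as in Theorem \ref{star},
$$\Sk(M)\cong\mathcal P/\theta\mathcal I\ \oplus\ \bigoplus_{i=1}^\infty R/\theta .$$
\end{corollary}
\begin{proof}
Let $\Omega$ be the kernel of the sum of the two surjections, $\mathcal P\oplus R\B\to\Sb(M)$. As in Schanuel's lemma, triangular automorphisms of $\mathcal P\oplus R\B$ carry $\Omega$ to $\mathcal I\oplus R\B$ and to $\mathcal P\oplus N$. Dividing by $\theta\Omega$ gives
$$\mathcal P/\theta\mathcal I\oplus(R/\theta)\B\ \cong\ \mathcal P/\theta\mathcal P\oplus\Sk(M).$$
Since $\B-\B_0$ is countably infinite, Theorem \ref{main} shows that the right side is isomorphic to $\Sk(M)$.
\end{proof}

\section{The skein algebra and Heegaard splittings}

Stacking makes $A=\Sk(F\times I)$ an algebra, with the left factor on top. Let $x_a$ be the knot in the class $a\in\hat\pi$. For a curve $a$ placed above a curve $b$, put
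$$f=\sum_p\mathrm{sgn}(p),\qquad \{a,b\}=\sum_p\mathrm{sgn}(p)\,x_{a\cdot_pb}.$$
The sums run over the mixed crossings, and $a\cdot_pb$ is the smoothing at $p$. These are the intersection number and the Goldman bracket \cite{Gol}.

\begin{theorem}\label{alg}
The $R$-algebra $A$ has generators $x_a$, $a\in\hat\pi$, and defining relations
\begin{enumerate}
\item[(i)] $\theta(x_a-x_{a'})=0$, if $a$ and $a'$ are homologous;
\item[(ii)] $x_ax_b=u^fx_bx_a+w\{a,b\}+w([f]-f)x_c$, where $c$ is any class homologous to $a+b$.
\end{enumerate}
\end{theorem}
\begin{proof}
Relation (i) is Theorem \ref{key}. Changing the crossings of $a$ over $b$ one at a time gives
$$x_ax_b=u^fx_bx_a+w\sum_pe_p\,x_{a\cdot_pb},$$
where $e_p$ is $\mathrm{sgn}(p)$ times a power of $u$, and $\sum e_p=[f]$ by telescoping. Each $e_p-\mathrm{sgn}(p)$ is divisible by $\eps$, so (i) turns this into (ii).

Let $A'$ be the algebra so presented, and let $I'$ be the ideal generated by the differences $x_a-x_{a'}$ in (i). By (ii), ordered monomials span $A'$. Using layered standard links, we can therefore factor $\alpha$ into surjections $R\B\to A'\to A$. Likewise $A'/I'$ is spanned by ordered monomials in homology classes, so $A'/I'\cong\Sb(F\times I)$ by Theorem \ref{free}. Hence $N$ maps into $I'$, and $\theta N$ maps to zero in $A'$. By Theorem \ref{main}, $A'\to A$ is injective.
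\end{proof}

Every compact $M$ is obtained from some $F\times I$ by attaching 2-handles to the top and to the bottom, and then 3-handles. Let $G^+$ and $G^-$ be the quotients of $\pi_1(F)$ by the top and by the bottom attaching curves. Let $J^\pm\subset A$ be spanned by the $x_a-x_{a'}$ with $a$ and $a'$ conjugate in $G^\pm$.

\begin{theorem}\label{heeg}
For every compact $M$ one has $\Sk(M)\cong A/(J^+A+AJ^-)$.
\end{theorem}
\begin{proof}
By general position, $\Sk(M)$ is $A$ modulo handle slides. The submodule $J^+A$ dies in $\Sk(M)$, since a top layer can be homotoped across the top handles without meeting the rest of the link.

Conversely, let $D(L)$ be the difference between $L=L^\circ\cup K$ and the result of sliding $K$ over a top handle. After an isotopy, the band of the slide is short and lies above the rest of the link. Then $D(L_+)=uD(L_-)+wD(L_0)$ at mixed crossings away from the band. By induction on the number of components we may assume that $K$ lies above $L^\circ$. In that case $D(L)=(x_a-x_{a'})L^\circ\in J^+A$. The bottom handles are treated in the same way.
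\end{proof}

\section{Torsion for $q=1$}

Regard a torus map $T$ as a loop of closed curves $\gamma_t$, and let $\beta$ be a closed curve transverse to it. The string bracket of Chas and Sullivan \cite{C-S} is
$$[T,\beta]=\sum_{p\in T\cap\beta}\mathrm{sgn}(p)\,|\gamma_p\beta_p|\ \in\ \Z\hat\pi .$$
Here $\gamma_p$ and $\beta_p$ are the two loops based at $p$, and $|\cdot|$ denotes a conjugacy class. Capping boundary spheres with balls does not change the skein modules, so we may exclude such spheres.

\begin{theorem}\label{sharp}
Let $M$ be compact, with no spheres in its boundary. The following are equivalent:
\begin{enumerate}
\item[(i)] $\ker\alpha=\theta N$;
\item[(ii)] the standard links are a basis of $\Cs(M)$;
\item[(iii)] $\Cs(M)$ is torsion free;
\item[(iv)] all brackets $[T,\beta]$ vanish;
\item[(v)] $M$ is irreducible, and every $\pi_1$-injective torus map is homotopic into $\partial M$;
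\item[(vi)] $M$ satisfies {\rm(T)}.
\end{enumerate}
For closed $M$ they hold if and only if $M$ is spherical or hyperbolic.
\end{theorem}

The implication (v)$\Rightarrow$(ii) is \cite[Theorem 1.1(b)]{Kai-1}, and (iv)$\Rightarrow$(ii) is Conjecture 1(c) of \cite{Kai-2} for the module $\Cs(M)$. The idea that string topology detects hyperbolicity is not ours. Abbaspour \cite{Ab} proved a result of this kind for the loop product, also using amalgamated products. Chas and Gadgil have announced that the string bracket, together with power operations, recognizes the geometric decomposition; see \cite{C-G}. We know no published proof of (iv)$\Rightarrow$(v), so we give one.

We use Perelman's theorems \cite{M-T} and the following facts. In (F1)--(F3) the manifold $Y$ is compact, orientable and irreducible.
\begin{enumerate}
\item[(F1)] If some $\pi_1$-injective torus map into $Y$ is not homotopic into $\partial Y$, then $Y$ is Seifert fibred or contains an incompressible torus which is not boundary parallel. If $\pi_1(Y)$ has an infinite cyclic normal subgroup, then $Y$ is Seifert fibred \cite{Sc,C-J,Ga}.
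\item[(F2)] If an incompressible boundary torus carries a subgroup of finite index in $\pi_1(Y)$, then $Y$ is $T^2\times I$ or the twisted $I$-bundle over the Klein bottle \cite[Chapter 10]{He}.
\item[(F3)] If $x\in\pi_1(Y)$ has infinite order and $x^r$ is conjugate to $x^s$, then $r=\pm s$ \cite{Sh}.
\item[(F4)] In an amalgamated product, two conjugate cyclically reduced words of length at least two differ by a cyclic permutation followed by conjugation by an element of the amalgamated subgroup \cite[Theorem IV.2.8]{L-S}.
\end{enumerate}

\begin{proof}
We saw (v)$\Rightarrow$(vi) in Section 2, and (vi)$\Rightarrow$(i) is Theorem \ref{main}. Setting $q=1$ gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear.

Moving the first component of the link $\gamma_0\cup\beta$ once around $T$ gives $z[T,\beta]=0$ in $\Cs(M)$. Since $\Cs(M)/z=\Z\B$, a nonzero bracket is a nonzero torsion element. Thus (iii)$\Rightarrow$(iv).

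The implication (iv)$\Rightarrow$(v) follows from (F1) and the next lemma. The statement for closed $M$ follows from (v) by geometrization.
\end{proof}

\begin{lemma}
Some bracket $[T,\beta]$ is nonzero in each of the following cases:
\begin{enumerate}
\item[(1)] $M$ is reducible;
\item[(2)] $M$ is irreducible and Seifert fibred, and some $\pi_1$-injective torus map is not homotopic into $\partial M$;
\item[(3)] $M$ is irreducible, is not Seifert fibred, and contains an incompressible torus which is not boundary parallel.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take a sphere which does not bound a ball, and a loop $\gamma$ based on it. Let $T$ be obtained by sweeping a small arc of $\gamma$ over the sphere. If the sphere does not separate, choose $\beta$ meeting it once; the bracket then has a single term.

Otherwise $\pi_1(M)=G_1*G_2$, and both factors are nontrivial by the Poincar\'e conjecture. Take $\beta=ab$ with $1\ne a\in G_1$ and $1\neq b\in G_2$, and take $\gamma=(ab)^{-1}$. Then
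$$\pm[T,\beta]=|\gamma ab|-|\gamma ba|=|1|-|b^{-1}a^{-1}ba|\ne0 .$$

(2) The base orbifold has infinite fundamental group. It is not covered by an annulus, since then $M$ would be one of the manifolds in (F2), whose $\pi_1$-injective tori are peripheral. So it has a finite regular cover by an oriented surface $S$ of positive genus, with deck group $G$. The induced cover $\tilde M\to M$ is an oriented circle bundle over $S$.

Let $\gamma,\beta\in H_1(S)$, and represent them by projections of closed curves $\tilde\gamma,\tilde\beta$ in $\tilde M$. Rotating $\tilde\gamma$ along the fibres gives a torus $\tilde T$. Project $\tilde T$ and $\tilde\beta$ to $M$. The intersections of the images correspond to those of $\tilde T$ with the curves $g\tilde\beta$, $g\in G$.

A conjugacy class contained in $\pi_1(\tilde M)$ determines a $G$-orbit $\langle\cdot\rangle$ in $H_1(S)$. Under this map the bracket of the images goes to
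$$\pm\sum_{g\in G}(\gamma\cdot g\beta)\,\langle\gamma+g\beta\rangle .$$
Let $G_0\subset G$ be the kernel of the action on $H_1(S)$. Choose $(\gamma,\beta)$ off one quadric and finitely many proper subspaces, so that $\gamma\cdot\beta\ne0$, and so that $\gamma+g\beta=s(\gamma+\beta)$ only when $g,s\in G_0$. The coefficient of $\langle\gamma+\beta\rangle$ is then $\pm|G_0|\,\gamma\cdot\beta\ne0$.

(3) Let $C\cong\Z^2$ be the group of the torus. For $1\ne\gamma\in C$, let $T$ be a covering of the torus by a family of curves in the class $\gamma$. If the torus does not separate, a curve $\beta$ meeting it once has nonzero bracket with $T$. So assume that $\pi_1(M)=G_1*_CG_2$. By (F2), $G_1\ne C\ne G_2$.

Call a side {\it twisted} if it is the twisted $I$-bundle over the Klein bottle. Then $C$ has index two in $G_i$, and elements of $G_i-C$ act on $C$ with determinant $-1$.

If a side is not twisted, then $C\cap gCg^{-1}$ is cyclic (possibly trivial) for all $g\in G_i-C$. Indeed, if this group had rank two, the corresponding cover of that side would have two distinct boundary tori, each carrying its fundamental group. They would be homologous up to sign, so the cover would be compact, contrary to (F2).

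Choose $a\in G_1-C$ and $b\in G_2-C$. Put $t=ab$ and $\gamma'=a\gamma a^{-1}$. A curve $\beta$ in the class $t^k$ can be chosen to cross the torus $2k$ times, and $[T,\beta]$ is a nonzero multiple of $|\gamma t^k|-|\gamma't^k|$. We must choose $\gamma$ and $k$ so that these two classes differ.

Suppose that they are equal. By (F4), $c\gamma t^kc^{-1}=t^j\gamma't^{k-j}$ for some $c\in C$ and $0\le j<k$. With $x=c^{-1}$ and $y=c\gamma$ this reads
\begin{equation}\label{conj}
\gamma=xy,\qquad t^j\gamma't^{-j}=y\,t^kxt^{-k}.
\end{equation}
In the Bass--Serre tree, the axis of $t$ has edges $e_{2i}=t^iC$ and $e_{2i+1}=t^iaC$. Let $C_{[r,s]}$ be the pointwise stabilizer of $e_r,\dots,e_s$. Put $g=t^j\gamma't^{-j}$, which fixes $e_{2j+1}$. The two expressions $yt^kx=gt^k$ describe the same geodesic starting at $e_0$:
$$ye_0,\dots,ye_{2k}\qquad\text{and}\qquad e_0,\dots,e_{2j+1},ge_{2j+2},\dots,ge_{2k}.$$
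So $y$ fixes $e_0,\dots,e_{2j+1}$, and $g^{-1}y=t^kx^{-1}t^{-k}$ fixes $e_{2j+1},\dots,e_{2k}$. That is,
\begin{equation}\label{fix}
y\in C_{[0,2j+1]},\qquad x\in C_{[2j+1-2k,\,0]}.
\end{equation}

{\it Suppose that some side, say the second, is not twisted.} Take $k=4$ and put $U=C_{[-1,0]}$. Put $U'=C_{[0,1]}$ if the first side is not twisted, and $U'=C_{[1,2]}=tUt^{-1}$ if it is. In both cases $U$ and $U'$ are cyclic subgroups of $C$ containing $C_{[-1,2]}$. Choose $\gamma$ so that none of its nontrivial powers lies in $U$ or $U'$. If the first side is twisted, require also that $\gamma'\ne\gamma$.

By (\ref{fix}), $x\in U$, and $y\in U'$ unless the first side is twisted and $j=0$. Assume first that $y\in U'$. Then $x\ne1\ne y$ by the choice of $\gamma$. One of $x,y$ fixes five consecutive edges of the axis, and these contain a translate of $e_{-1},\dots,e_2$ by a power of $t$. Hence $U\cap U'\ne1$. So $UU'$ has rank one, and a nontrivial power of $\gamma=xy$ lies in $U$. This is a contradiction.

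Now let the first side be twisted and $j=0$. If $x\ne1$, then $x$ fixes eight consecutive edges, so again $U\cap U'\neq1$. Thus $x\in U$ and $txt^{-1}\in U'$ have a common nontrivial power. Both lie in $C$, so (F3) gives $txt^{-1}=x^{\pm1}$. Whether or not $x=1$, we get $t^4xt^{-4}=x$. Then (\ref{conj}) says that $\gamma'=\gamma$, again a contradiction.

{\it Suppose that both sides are twisted.} Now $C$ is normal, with infinite dihedral quotient. Let $t$ and $a$ act on $C$ by $\varphi$ and $\sigma$. Then $\det\varphi=1$, $\det\sigma=-1$ and $\sigma\varphi\sigma^{-1}=\varphi^{-1}$.

If $\varphi$ is parabolic, its eigenline is an infinite cyclic normal subgroup. If $\varphi$ has finite order $r$, then $\langle C,t^r\rangle\cong\Z^3$ is normal of finite index, and Maschke's theorem gives an infinite cyclic normal subgroup rationally complementary to $C$. Both cases are excluded by (F1). So $|\mathrm{tr}\,\varphi|>2$.

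Choose an odd prime $p$ modulo which $(\mathrm{tr}\,\varphi)^2-4$ is a nonzero square, and take $k=p-1$. Then $\varphi^k\equiv1$ modulo $p$. In additive notation, (\ref{conj}) gives
$$\varphi^j\sigma\gamma=\gamma+(\varphi^k-1)x\equiv\gamma\pmod p .$$
Each of the $p-1$ matrices $\varphi^j\sigma$ has determinant $-1$, so it fixes pointwise at most one of the $p+1$ lines in $C/pC$. Choosing $\gamma$ off these fixed lines gives the final contradiction.
\end{proof}

\section{Speculation}

We have not found the isomorphism type of $\Cs(M)$ for a general manifold which fails (T). For such a compact manifold Theorem \ref{heeg} is only a presentation, and Theorem \ref{sharp} shows that it has relations which survive at $q=1$. When the intersection pairing vanishes, Theorem \ref{split} shows that this is the only missing information. Indeed $\Sb(M)$ and $\Sk(M)/w$ are then free, and $\Sk(M)/\eps$ is obtained from $\Cs(M)$ by extension of scalars.

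\begin{problem}
Describe the torsion of $\Cs(M)$ in terms of the prime and torus decompositions of $M$.
\end{problem}
A natural first case is $F\times S^1$. There the brackets with vertical tori are lifts of Goldman brackets, so one expects the abelianization of the Goldman Lie algebra to enter the answer.

\begin{thebibliography}{CJKL}
\bibitem[Ab]{Ab} H.~Abbaspour, On string topology of three manifolds, {\it Topology} 44 (2005); arXiv:math/0310112.
\bibitem[C-J]{C-J} A.~Casson, D.~Jungreis, Convergence groups and Seifert fibered 3-manifolds, {\it Invent. Math.} 118 (1994), 441--456.
\bibitem[C-G]{C-G} M.~Chas, S.~Gadgil, The Goldman bracket determines intersection numbers for surfaces and orbifolds, arXiv:1209.0634.
\bibitem[C-S]{C-S} M.~Chas, D.~Sullivan, String topology, arXiv:math/9911159.
\bibitem[CJKL]{CJKL} M.~Chlouveraki, J.~Juyumaya, K.~Karvounis, S.~Lambropoulou, Identifying the invariants for classical knots and links from the Yokonuma--Hecke algebras (with an appendix by W.~B.~R.~Lickorish), {\it Int. Math. Res. Not.} (2020).
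\bibitem[Ga]{Ga} D.~Gabai, Convergence groups are Fuchsian groups, {\it Ann. of Math.} 136 (1992), 447--510.
\bibitem[Gol]{Gol} W.~Goldman, Invariant functions on Lie groups and Hamiltonian flows of surface group representations, {\it Invent. Math.} 85 (1986), 263--302.
\bibitem[He]{He} J.~Hempel, {\it 3-manifolds}, Ann. of Math. Studies 86, Princeton, 1976.
\bibitem[H-P]{H-P} J.~Hoste, J.~H.~Przytycki, Homotopy skein modules of orientable 3-manifolds, {\it Math. Proc. Cambridge Philos. Soc.} 108 (1990), 475--488.
\bibitem[Kai-1]{Kai-1} U.~Kaiser, Presentations of homotopy skein modules of oriented 3-manifolds, {\it J. Knot Theory Ramifications} 10 (2001); arXiv:math/0007031.
\bibitem[Kai-2]{Kai-2} U.~Kaiser, Deformation of string topology into homotopy skein modules, {\it Algebr. Geom. Topol.} 3 (2003), 1005--1035.
\bibitem[Lin]{Lin} X.-S.~Lin, Finite type link invariants of 3-manifolds, {\it Topology} 33 (1994), 45--71.
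\bibitem[L-S]{L-S} R.~Lyndon, P.~Schupp, {\it Combinatorial group theory}, Springer, 1977.
\bibitem[M-T]{M-T} J.~Morgan, G.~Tian, {\it Ricci flow and the Poincar\'e conjecture} and {\it The geometrization conjecture}, Clay Math. Monographs 3 (2007) and 5 (2014).
\bibitem[Oh]{Oh} T.~Ohtsuki (ed.), Problems on invariants of knots and 3-manifolds, {\it Geom. Topol. Monogr.} 4; arXiv:math/0406190.
\bibitem[Pr]{Pr} J.~H.~Przytycki, Homotopy and $q$-homotopy skein modules of 3-manifolds: an example in Algebra Situs, arXiv:math/0402304.
\bibitem[Sc]{Sc} P.~Scott, A new proof of the annulus and torus theorems, {\it Amer. J. Math.} 102 (1980), 241--277.
\bibitem[Sh]{Sh} P.~Shalen, Three-manifolds and Baumslag--Solitar groups, {\it Topology Appl.} 110 (2001), 113--118.
\bibitem[Tu]{Tu} V.~Turaev, Skein quantization of Poisson algebras of loops on surfaces, {\it Ann. Sci. \'Ecole Norm. Sup.} 24 (1991), 635--704.
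\end{thebibliography}
\end{document}
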